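# $D$-Majorization beyond Two Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A matrix $A$ is $D$-majorized by $B$ if some quantum channel with fixed point $D>0$ maps $B$ to $A$. For hermitian $2\times2$ matrices finitely many trace norm inequalities decide this relation. We show that in dimension $n$ a finite complete family of monotones, continuous or not, exists if and only if $n\le2$ or $D$ is scalar. The trace norm criterion is valid in exactly the same cases. If $D$ has simple spectrum, the least number of real parameters in a complete o-minimal family of monotones has order $n^2$.

We also extend parts of the qubit theory to every dimension. Complete positivity can be relaxed to $k$-positivity, where $k$ is the smaller rank of the two states. Measured $f$-divergences are complete if the initial state is pure, and the trace norm criterion is complete if both states are pure.

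**AMS classification:** 15A45, 06A07, 47A57, 81P47

## 1. Introduction

In the resource theory of thermodynamics one wants to know which states a given state can reach under channels that preserve the Gibbs state. Vom Ende [1] studied this relation as $D$-majorization, written $A\prec_DB$, where $D>0$ is the preserved matrix. Building on Alberti and Uhlmann [2], he showed that for hermitian $2\times2$ matrices it is equivalent to

$$\|A-tD\|_1\le\|B-tD\|_1\quad\text{for all }t\in\mathbb R,\tag{1}$$

to finitely many inequalities, and to conversion by a merely positive map [1, Prop. 4.6]. He left open whether simple inequalities characterize $\prec_D$ in higher dimensions, and asked in particular for a criterion in terms of convex functions.

Particular counterexamples to (1) beyond qubits appear in [3,4], and results for qubit inputs in [5,6]. In arbitrary dimension there are two infinite complete families of conditions: the min-entropy inequalities of Gour et al. [7] and the noncommutative convex functions of Kennedy and Skoufranis [8]. Neither says how large a complete family has to be. Finite families have been ruled out for mixed-state entanglement [9] and for post-processing of measurements [10]. Datta et al. [11] rule out finite families of continuous faithful monotones whenever a pure state is free, which excludes full-rank Gibbs states for $n\ge2$.

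Our main results settle the finiteness question for every $D$ and bound the size of the infinite families.

- A finite complete family of monotones exists if and only if $n\le2$ or $D$ is scalar. The same dichotomy governs the validity of (1) (Theorem 4.1).
- For $D$ with simple spectrum, a tame complete family needs at least $\lfloor n/2\rfloor(\lfloor n/2\rfloor-2)$ real parameters, and $n^2-1$ suffice (Theorem 4.4).

After some preparation in Section 2, Section 3 shows which parts of the qubit theorem extend. It contains a characterization for all hermitian matrices (Theorem 3.2), a convex-function criterion for pure initial states (Corollary 3.3), and an explicit criterion for pairs of pure states (Theorem 3.6). The last of these rests on a theorem of Ameur from interpolation theory. Section 4 proves the two main results. One longer proof and two examples are in the appendix.

## 2. Recap: $D$-Majorization and Monotones

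We use these conventions.

- $D\in\mathbb C^{n\times n}$ is positive definite and, unless stated otherwise, diagonal. The set of states is $\mathbb D(\mathbb C^n)$.
- $Q_D(n)$ is the compact convex semigroup of channels that fix $D$. Thus $A\prec_DB$ means $A=T(B)$ for some $T\in Q_D(n)$. We write $A\prec_D^+B$ if a positive trace-preserving (PTP) map fixing $D$ sends $B$ to $A$.
- The Choi matrix $C(T)=\sum_{i,j}e_ie_j^*\otimes T(e_ie_j^*)$ satisfies $\operatorname{tr}(C(T)(M\otimes N))=\operatorname{tr}(T(M^T)N)$.
- $X_\pm$ are the positive and negative parts of a hermitian $X$, and $e=(1,\dots,1)^T$.
- A *monotone* is a function $f:\mathbb D(\mathbb C^n)\to\mathbb R$ with $f(\rho)\le f(\sigma)$ whenever $\rho\prec_D\sigma$. A family of monotones is *complete* if these inequalities together imply $\rho\prec_D\sigma$.

PTP maps contract the trace norm, so $A\prec_DB$ implies $A\prec_D^+B$, which implies (1). All three relations are unchanged if $X\mapsto\alpha D+\beta X$, with real $\alpha$ and $\beta\neq0$, is applied to both $A$ and $B$.

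**Lemma 2.1.** *Let $T$ be PTP, $B$ hermitian and $A=T(B)$. If $\|A\|_1=\|B\|_1$, then $T(B_\pm)=A_\pm$.*

*Proof.* Equal traces and trace norms give $\operatorname{tr}A_+=\operatorname{tr}B_+$. If $P$ is the support projection of $A_+$, then
$$\operatorname{tr}T(B_+)=\operatorname{tr}(PA)=\operatorname{tr}(PT(B_+))-\operatorname{tr}(PT(B_-)).$$
So $T(B_+)$ is supported under $P$ and $T(B_-)$ under $1-P$. ∎

The next lemma moves examples from a block of $D$ into the state space.

**Lemma 2.2.** *Let $D=D_1\oplus D_2$, where $D_1$ need not be diagonal and $D_2$ may be absent. Let $\mathcal S$ be a bounded set of hermitian matrices of the size of $D_1$ with a common trace. There is an affine map $\iota:\mathcal S\to\mathbb D(\mathbb C^n)$, with range as close to $D/\operatorname{tr}D$ as desired, such that $\iota(A)\prec_D\iota(B)$ if and only if $A\prec_{D_1}B$. The same holds for $\prec^+$ and for (1).*

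*Proof.* Choose $c$ with $X+cD_1>0$ on $\mathcal S$. Put $\iota(X)=\alpha D+\beta((X+cD_1)\oplus0)$, with $\beta>0$ small and $\alpha$ normalizing the trace. By affine invariance it suffices to compare $A,B>0$ with $A\oplus0$ and $B\oplus0$.

The claim about (1) is immediate. A map $T_1$ on the first block extends by pinching to the two blocks and applying $T_1\oplus\operatorname{id}$. Conversely, let $T$ be PTP with $T(D)=D$ and $T(B\oplus0)=A\oplus0$. Since $B>0$, positivity forces $T$ to map the first block into itself. Its restriction $T_1$ satisfies $T_1(D_1)\le D_1$, and equality follows from the trace. ∎

Our lower bounds use the standard examples of order dimension theory [12].

**Lemma 2.3.** *If $\rho\prec_D\sigma'$ and $\rho'\prec_D\sigma$, then no monotone satisfies both $f(\rho)>f(\sigma)$ and $f(\rho')>f(\sigma')$. Hence a complete family has at least $N$ members if there are states with*
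$$\rho_i\prec_D\sigma_j\iff i\ne j\qquad(i,j=1,\dots,N).\tag{2}$$

*Proof.* Otherwise $f(\rho)>f(\sigma)\ge f(\rho')>f(\sigma')\ge f(\rho)$. ∎

## 3. Characterizing $\prec_D$ in Arbitrary Dimension

### 3.1. Hermitian Matrices

Let $A,B$ be hermitian and let $b$ be the least eigenvalue of $D^{-1/2}BD^{-1/2}$. The conditions $\operatorname{tr}A=\operatorname{tr}B$ and $A\ge bD$ are necessary for $A\prec_D^+B$. After subtracting $bD$ we may therefore assume $A,B\ge0$ and $\operatorname{rank}B\le n-1$. The case $B=0$ is trivial.

Let $\mathcal G_r$ consist of the matrix-valued functions
$$G(y)=\big(V^*(S+y)^{-1}V\big)^{-1},\qquad y\ge0,$$
where $S\in\mathbb C^{n\times n}$ is positive definite and $V\in\mathbb C^{n\times r}$ has rank $r$. For $r=1$ these are rational operator monotone functions. If $Y=\sum_jy_jE_j\ge0$ is a spectral decomposition, put $G(Y)=\sum_jG(y_j)\otimes E_j$. Define
$$F_G(A)=\sup\{\operatorname{tr}(AZ)-\operatorname{tr}(DY):\ Y\ge0,\ Z=Z^*,\ 1_r\otimes Z\le G(Y)\}\in\mathbb R\cup\{\infty\}.$$

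For $Q>0$, injective $V$ and hermitian $W$, one has $VWV^*\le Q$ if and only if $W\le(V^*Q^{-1}V)^{-1}$. This follows from the polar decomposition of $Q^{-1/2}V$. In particular $VG(y)V^*\le S+y$, and
$$1_r\otimes Z\le G(Y)\iff VV^*\otimes Z\le S\otimes1+1\otimes Y.\tag{3}$$

**Lemma 3.1.** *Let $A,B\ge0$ have equal trace, let $r=\operatorname{rank}B\ge1$, and suppose $A\not\prec_DB$. Then there are $G\in\mathcal G_r$ and $\kappa\in\mathbb R$ with these properties.*

- *(a) $F_G(A)>\kappa$.*
- *(b) Let $T$ be a PTP map from $\mathbb C^{n\times n}$ into any matrix algebra, completely positive on the matrices supported in the range of $B$. Then $\operatorname{tr}(T(B)Z')-\operatorname{tr}(T(D)Y')\le\kappa$ whenever $Y'\ge0$ and $1_r\otimes Z'\le G(Y')$.*

*Proof.* The pairs $(T(B),T(D))$, with $T$ a channel on $\mathbb C^{n\times n}$, form a compact convex set that misses $(A,D)$. So there are hermitian $Y,Z$ with
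$$\operatorname{tr}(AZ)-\operatorname{tr}(DY)>\max_T\operatorname{tr}\big(C(T)(B^T\otimes Z-D\otimes Y)\big).$$
By semidefinite duality (both programs are strictly feasible), the maximum equals $\min\{\operatorname{tr}P:P\otimes1\ge B^T\otimes Z-D\otimes Y\}$. Write an optimal $P$ as $D^{1/2}SD^{1/2}$ and put $X=D^{-1/2}B^TD^{-1/2}$. Then
$$X\otimes Z\le S\otimes1+1\otimes Y,\qquad \operatorname{tr}(DS)<\operatorname{tr}(AZ)-\operatorname{tr}(DY).\tag{4}$$

Both inequalities survive the substitutions $(S,Z)\mapsto(S+cX,Z+c1)$ and $(S,Y)\mapsto(S+c1,Y-c1)$. We may thus assume that $Z\ge0$ and that $Y$ has least eigenvalue $0$. Then $S\ge0$, and a small increase makes $S>0$. Write $X=VV^*$ with $V\in\mathbb C^{n\times r}$, let $G$ be the function given by $S$ and $V$, and put $\kappa=\operatorname{tr}(DS)$. Now (a) follows from (3) and (4).

For (b), define a linear functional by
$$\omega(M\otimes N)=\operatorname{tr}\big(T(D^{1/2}M^TD^{1/2})N\big).$$
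It is non-negative on products of positive semi-definite matrices. The matrix $\Psi=D^{1/2}\overline V$ satisfies $\Psi\Psi^*=B$, so $T_0=T(\Psi\,\cdot\,\Psi^*)$ is completely positive. Hence
$$\omega\big((V\otimes1)W(V^*\otimes1)\big)=\operatorname{tr}(C(T_0)W)\ge0\quad\text{for all }W\ge0.$$
With $Y'=\sum_jy_jE_j$ we have
$$S\otimes1+1\otimes Y'-X\otimes Z'=\sum_j\big(S+y_j-VG(y_j)V^*\big)\otimes E_j+(V\otimes1)\big(G(Y')-1_r\otimes Z'\big)(V^*\otimes1).$$
The functional $\omega$ is non-negative on each term on the right. Its value on the left is $\kappa+\operatorname{tr}(T(D)Y')-\operatorname{tr}(T(B)Z')$. ∎

**Theorem 3.2.** *Let $A,B\ge0$ have equal trace, let $r=\operatorname{rank}B\ge1$ and $k=\min\{r,\operatorname{rank}A\}$. Then the statements below are equivalent.*

- *(i) $A\prec_DB$.*
- *(ii) Some $k$-positive trace-preserving map fixes $D$ and sends $B$ to $A$.*
- *(iii) $F_G(A)\le F_G(B)$ for all $G\in\mathcal G_r$.*

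*In particular, for $n\ge2$ and arbitrary hermitian $A,B$, complete positivity in the definition of $\prec_D$ may be replaced by $(n-1)$-positivity.*

*Proof.* Clearly (i) implies (ii). If $T\in Q_D(n)$ and $(Y,Z)$ satisfies (3), then so does $(T^*(Y),T^*(Z))$, because the dual map $T^*$ is unital and completely positive. Thus (i) implies (iii).

Suppose (i) fails and take $G,\kappa$ from Lemma 3.1. Part (b) with $T=\operatorname{id}$ gives $F_G(B)\le\kappa<F_G(A)$, so (iii) fails. A map $T$ as in (ii) sends matrices supported in the range of $B$ to matrices supported in the range of $A$. This restriction is $k$-positive and its domain or codomain has size $k$, so it is completely positive [13]. Part (b) would then give $F_G(A)\le\kappa$, a contradiction. ∎

The duality step is the one behind [7]. The gain is that only the support of $B$ needs complete positivity, so functions of order $r\le n-1$ suffice. For comparison, [8] uses order up to $2n^2+2$ for general tuples. In dual form, the bound $n-1$ is related to Cariello's Schmidt number estimates [14].

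For $r=1$ the criterion becomes classical. Given a convex $f:\mathbb R\to\mathbb R$, the measured $f$-divergence is
$$S_f(A)=\sup\sum_j\operatorname{tr}(E_jD)\,f\!\left(\frac{\operatorname{tr}(E_jA)}{\operatorname{tr}(E_jD)}\right),$$
where the supremum runs over finite families of non-zero $E_j\ge0$ with sum $1$.

**Corollary 3.3.** *Let $B=\alpha D+\beta\psi\psi^*$ with $\alpha,\beta\in\mathbb R$ and $\psi\in\mathbb C^n$, and let $A$ be hermitian. Then the statements below are equivalent.*

- *(i) $A\prec_DB$.*
- *(ii) $A\prec_D^+B$.*
- *(iii) $S_f(A)\le S_f(B)$ for all convex $f:\mathbb R\to\mathbb R$.*

*Proof.* The dual of a PTP map sends measurements to measurements, so (i) ⇒ (ii) ⇒ (iii).

Assume (iii). An affine change of variable in $f$ reduces the claim to $B=\psi\psi^*$, possibly with $\psi=0$. The functions $\pm x$ and $\max\{-x,0\}$ give $\operatorname{tr}A=\operatorname{tr}B$ and $A\ge0$, which settles $\psi=0$.

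Otherwise suppose (i) fails. Lemma 3.1 provides a scalar function $G$, a number $\kappa$ and $Y=\sum_jy_jE_j\ge0$ with $\operatorname{tr}(AG(Y))-\operatorname{tr}(DY)>\kappa$. Put $f(x)=\max_j(xG(y_j)-y_j)$. Measuring $(E_j)$ shows $S_f(A)>\kappa$. Given any measurement on $B$, apply part (b) to the associated channel. Take $Y'$ diagonal with a maximizing $y_j$ for each outcome, and $Z'=G(Y')$. This yields $S_f(B)\le\kappa$, contradicting (iii). ∎

Every hermitian $2\times2$ matrix has the form required of $B$, so the corollary covers all qubit conversions. Variational expressions like $F_G$ for measured divergences appear in [15,16].

For qutrits we can say exactly when positivity is enough.

**Corollary 3.4.** *For $n=3$, the relations $\prec_D$ and $\prec_D^+$ agree on hermitian matrices if and only if $D$ has a repeated eigenvalue.*

*Proof.* Example B.2 treats simple spectrum. Let $D=\operatorname{diag}(d,d',d')$. Any hermitian matrix is made real by a unitary that commutes with $D$: diagonalize the lower block and adjust phases. So we may take $A,B\ge0$ real with equal trace.

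If $A\not\prec_DB$, replace $S,Y,Z$ in (4) by their entrywise real parts. Then $W=S\otimes1+1\otimes Y-X\otimes Z\ge0$ has operator Schmidt rank at most three and is invariant under partial transposition. Such an operator on $\mathbb C^3\otimes\mathbb C^3$ is separable [14, Thm. 16]. A PTP map with $T(B)=A$ and $T(D)=D$ would therefore give $\omega(W)\ge0$, contradicting (4). ∎

### 3.2. Pure States

We need Ameur's theorem on Hilbert couples [17] for the two norms $\langle x,x\rangle^{1/2}$ and $\langle x,D^{-1}x\rangle^{1/2}$. Put $g_x(s)=\langle x,(s+D)^{-1}x\rangle$. The quadratic $K$-functional of this couple is $s\,g_x(s)$, so the theorem reads as follows.

**Lemma 3.5** (Ameur). *If $g_\phi(s)\le g_\psi(s)$ for all $s>0$, there is a matrix $K$ with $K\psi=\phi$, $K^*K\le1$ and $KDK^*\le D$.*

**Theorem 3.6.** *Let $\phi,\psi\in\mathbb C^n$ be unit vectors. Let $\delta_1,\dots,\delta_\ell$ be the distinct eigenvalues of $D$, and let $p_j$ and $q_j$ be the squared norms of the components of $\psi$ and $\phi$ in the $j$-th eigenspace. Then the statements below are equivalent.*

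- *(i) $\phi\phi^*\prec_D\psi\psi^*$.*
- *(ii) $\|\phi\phi^*-tD\|_1\le\|\psi\psi^*-tD\|_1$ for all $t\in\mathbb R$.*
- *(iii) $g_\phi(s)\le g_\psi(s)$ for all $s\ge0$.*
- *(iv) The polynomial $\sum_j(p_j-q_j)\prod_{i\ne j}(s+\delta_i)$, of degree at most $\ell-2$, is non-negative on $[0,\infty)$.*

*Proof.* We know that (i) implies (ii). Clearing denominators shows that (iii) and (iv) are equivalent.

(ii) ⇒ (iii): For $t>0$ the matrix $\psi\psi^*-tD$ has at most one positive eigenvalue. Hence, for $s\ge0$,
$$\operatorname{tr}(\psi\psi^*-tD)_+\le st\iff\psi\psi^*\le t(s+D)\iff g_\psi(s)\le t,$$
and likewise for $\phi$. By (ii), $\operatorname{tr}(\phi\phi^*-tD)_+\le\operatorname{tr}(\psi\psi^*-tD)_+$. Now choose $t=g_\psi(s)$.

(iii) ⇒ (i): Take $K$ from Lemma 3.5 and put $R=1-K^*K\ge0$. Then $\langle\psi,R\psi\rangle=0$ and $\operatorname{tr}(D-KDK^*)=\operatorname{tr}(RD)$. So $D-KDK^*=\operatorname{tr}(RD)\tau$ for some state $\tau$. The channel $T(X)=KXK^*+\operatorname{tr}(RX)\tau$ fixes $D$ and maps $\psi\psi^*$ to $\phi\phi^*$. ∎

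**Remark 1.** For $D=e^{-\beta H}$ and $s=e^{-\beta\mu}$ one has $1-s(s+D)^{-1}=(1+e^{\beta(H-\mu)})^{-1}$. A pure-state transition is thus possible exactly when the expected Fermi–Dirac occupation does not decrease at any chemical potential $\mu$.

**Corollary 3.7.** *On pure states, $\prec_D$ has a finite complete family of monotones if and only if $\ell\le3$. In that case $\phi\phi^*\prec_D\psi\psi^*$ is equivalent to*
$$\langle\phi,D\phi\rangle\ge\langle\psi,D\psi\rangle\quad\text{and}\quad\langle\phi,D^{-1}\phi\rangle\le\langle\psi,D^{-1}\psi\rangle.$$

*Proof.* For $\ell\le3$ the polynomial in (iv) is affine. The two inequalities express the signs of its coefficient of $s^{\ell-2}$ and of its value at $0$.

Let $\ell\ge4$. The map $p\mapsto\sum_jp_j\prod_{i\ne j}(s+\delta_i)$ is a bijection from the vectors with sum zero onto the polynomials of degree at most $\ell-2$. For small $\varepsilon>0$, perturb the uniform distribution by the vectors corresponding to $\varepsilon(\frac14-(s-i)^2)$ and $\varepsilon(s-j)^2$. This defines pure states $\rho_i$ and $\sigma_j$. The polynomial $(s-i)^2+(s-j)^2-\frac14$ is non-negative on $[0,\infty)$ exactly when $i\neq j$. So (2) holds for any prescribed $N$. ∎

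## 4. How Many Inequalities Does $\prec_D$ Need?

### 4.1. Finite Families

**Theorem 4.1.** *For every positive definite $D\in\mathbb C^{n\times n}$ the statements below are equivalent.*

- *(i) $n\le2$, or $D$ is a multiple of the identity.*
- *(ii) For all states $A,B$, condition (1) implies $A\prec_DB$.*
- *(iii) For all states $A,B$, condition (1) implies $A\prec_D^+B$.*
- *(iv) There is a finite complete family of monotones.*

*If they fail, every neighbourhood of $D/\operatorname{tr}D$ contains states satisfying (2), for every $N$.*

No regularity is assumed in (iv). The proof uses the cone of directions in which a matrix can move. Let $\mathcal H_0$ be the Euclidean space of traceless hermitian matrices. For hermitian $B\notin\mathbb RD$ put
$$\mathcal C_B=\overline{\{c(A-B):c\ge0,\ A\prec_DB\}}\subseteq\mathcal H_0.$$
This closed convex cone has interior points. Indeed, choose a hermitian $H$ with $\operatorname{tr}(HD)=0$ and $\operatorname{tr}(HB)=1$. For all small $E\in\mathcal H_0$, the map $X\mapsto\operatorname{tr}(X)D/\operatorname{tr}D+\operatorname{tr}(HX)E$ has positive Choi matrix and belongs to $Q_D(n)$.

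**Lemma 4.2.** *If $n=3$ and $D$ is not scalar, there is a non-empty open set of hermitian $B\notin\mathbb RD$ for which $\mathcal C_B$ is not polyhedral.*

*Proof idea.* The support projections of $(B-tD)_+$ define faces of $\mathcal C_B$, and suitable Lindblad generators show that infinitely many of these are distinct. The full proof is in Appendix A.

The next lemma combines the Baire argument for generic continuity [18] with a construction familiar for round cones, cf. [19].

**Lemma 4.3.** *Suppose $\mathcal C_B$ is non-polyhedral for all $B$ in a non-empty open set $\mathcal U$. Then for every $N$ there are hermitian $A_1,\dots,A_N,B_1,\dots,B_N$ of equal trace with $A_i\prec_DB_j\iff i\ne j$.*

*Proof.* **Step 1.** Let $v\in\operatorname{int}\mathcal C_B$. Then $v$ is interior to a simplex with vertices $c(T_l(B)-B)$, where $T_l\in Q_D(n)$. A common $c>0$ is obtained by mixing the $T_l$ with the identity. For $B'$ near $B$, the point $v$ remains interior to the simplex with vertices $c(T_l(B')-B')$. Hence $v\in\operatorname{int}\mathcal C_{B'}$, and $B'+\varepsilon v\prec_DB'$ for $0\le\varepsilon\le1/c$.

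**Step 2.** By Step 1 the sets $O_w=\{B:w\in\operatorname{int}\mathcal C_B\}$ are open, so their boundaries are nowhere dense. Let $w$ range over a countable dense subset of $\mathcal H_0$. By Baire's theorem we can fix $B\in\mathcal U$ outside all these boundaries.

We claim that $v\notin\mathcal C_B$ implies $v\notin\mathcal C_{B'}$ for all $B'$ near $B$. Choose $w$ in the countable set with $w\notin\mathcal C_B$ and $w-v\in\operatorname{int}\mathcal C_B$. These two conditions define a non-empty open set, so this is possible. Then $B\notin\overline{O_w}$. For $B'$ near $B$ we thus have $w\notin\operatorname{int}\mathcal C_{B'}$ and $w-v\in\operatorname{int}\mathcal C_{B'}$, which excludes $v\in\mathcal C_{B'}$.

**Step 3.** A closed convex set with interior is the intersection of its supporting half-spaces at boundary points where the supporting hyperplane is unique [20, Thm. 18.8]. Since $\mathcal C_B$ is not polyhedral, it has such points $c_1,\dots,c_N$ with distinct outer unit normals $\nu_1,\dots,\nu_N$.

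If $\langle\nu_j,u\rangle<0$, the ray $c_j+\mathbb R_+u$ meets $\operatorname{int}\mathcal C_B$, for otherwise separation would give a second supporting hyperplane at $c_j$. Consequently $u+Rc_j\in\operatorname{int}\mathcal C_B$ for all large $R$.

Choose $\delta>0$ with $(1+\delta)\langle\nu_i,\nu_j\rangle<1$ for $i\ne j$, and put
$$a_i=(1+\delta)\nu_i,\qquad b_j=\nu_j-Rc_j.$$
For large $R$ we have $a_i-b_j\in\operatorname{int}\mathcal C_B$ whenever $i\neq j$. On the other hand $\langle\nu_i,a_i-b_i\rangle=\delta$, so $a_i-b_i\notin\mathcal C_B$.

Set $A_i=B+\varepsilon a_i$ and $B_j=B+\varepsilon b_j$ with $\varepsilon>0$ small. Step 1 gives $A_i\prec_DB_j$ for $i\ne j$. Step 2 gives $a_i-b_i\notin\mathcal C_{B_i}$, hence $A_i\not\prec_DB_i$. ∎

*Proof of Theorem 4.1.* Assume (i). If $D$ is scalar, both $\prec_D$ and (1) amount to majorization of the eigenvalues [1, Lemmas 4.1, 4.2]. The sums of the largest eigenvalues then form a finite complete family.

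For $n=2$, statement (ii) is [1, Prop. 4.6]. We recall why two monotones suffice, cf. [5]. Let $a_1\le a_2$ be the eigenvalues of $D^{-1/2}AD^{-1/2}$, and $b_1\le b_2$ those of $D^{-1/2}BD^{-1/2}$. The quantities $-a_1$ and $a_2$ are monotones. Moreover
$$\|A-tD\|_1^2=\big(\operatorname{tr}(A-tD)\big)^2+4\det(D)\max\{(t-a_1)(a_2-t),0\},$$
so $[a_1,a_2]\subseteq[b_1,b_2]$ implies (1). Thus (i) implies (ii) and (iv). Also (ii) trivially implies (iii).

If (i) fails, $D$ has a non-scalar $3\times3$ direct summand. By Lemma 2.2, Example B.1 then refutes (iii), while Lemmas 4.2 and 4.3 give the last assertion of the theorem. By Lemma 2.3 this refutes (iv). ∎

### 4.2. Parametrized Families

Theorem 4.1 leaves room for a criterion that has one real parameter, as (1) does. To count parameters we must exclude pathological parametrizations.

Call a family $(f_\theta)_{\theta\in\Theta}$, with $\Theta\subseteq\mathbb R^N$, *tame* if $(\theta,\rho)\mapsto f_\theta(\rho)$ is definable in some o-minimal expansion of the real field [21]. By Wilkie's theorem [22], this covers all finite formulas built from arithmetic, eigenvalues, real powers, logarithms, exponentials, and suprema or infima over matrices of fixed size. Let $p(D)$ be the least value of $\dim\Theta$ among tame complete families of monotones.

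**Theorem 4.4.** *Let $n_{\max}$ be the largest multiplicity of an eigenvalue of $D$, and put $m=\min\{\lfloor n/2\rfloor,\,n-n_{\max}\}$. Then*
$$m(m-2)\le p(D)\le n^2-1.$$
*In particular $p(D)$ has order $n^2$ when $D$ has simple spectrum.*

Sort the eigenvalues of $D$ increasingly. Then $d_j\ne d_{n-m+j}$ for $j=1,\dots,m$, and these $m$ pairs of indices are disjoint. Rotating within each pair shows that $D$ has, in a suitable orthonormal basis, a direct summand
$$\widehat D=\begin{pmatrix}\Delta_1&R\\R&\Delta_2\end{pmatrix},$$
where all blocks are diagonal of size $m$ and $R$ has pairwise distinct positive diagonal entries. On this summand $D$-majorization contains the Schur product order.

**Lemma 4.5.** *Let $a,b\in\mathbb C^{m\times m}$ be positive definite with unit diagonal, and let no entry of $b$ vanish. Then $a\oplus(-1_m)\prec_{\widehat D}b\oplus(-1_m)$ if and only if the matrix $(a_{ij}/b_{ij})_{i,j}$ is positive semi-definite.*

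*Proof.* Let $T$ be a channel that realizes the conversion. Lemma 2.1 gives $T(b\oplus0)=a\oplus0$ and $T(0\oplus1)=0\oplus1$. So its Kraus operators have the form $E_l\oplus F_l$, with
$$\sum_lE_l^*E_l=\sum_lF_l^*F_l=\sum_lF_lF_l^*=1.$$
The off-diagonal block of $T(\widehat D)=\widehat D$ reads $\sum_lE_lRF_l^*=R$. In the Hilbert–Schmidt norm,
$$\sum_l\|(E_l-F_l)R^{1/2}\|_2^2=2\operatorname{tr}R-2\operatorname{tr}R=0,$$
so $E_l=F_l$. It follows that
$$\sum_l\|E_lR-RE_l\|_2^2=2\operatorname{tr}R^2-2\operatorname{tr}R^2=0.$$
Thus each $E_l$ is diagonal, and $a_{ij}/b_{ij}=\sum_l(E_l)_{ii}\overline{(E_l)_{jj}}$ is a Gram matrix.

Conversely, every positive semi-definite matrix with unit diagonal has this form for suitable diagonal $E_l$. The Kraus operators $E_l\oplus E_l$ then fix $\widehat D$ and realize the conversion. ∎

*Proof of Theorem 4.4.* The functions $f_\sigma(\rho)=\min_{T\in Q_D(n)}\|T(\sigma)-\rho\|_1$, indexed by states $\sigma$, form a complete family of monotones [11]. This family is semialgebraic, which gives the upper bound. For the lower bound we may assume $m\ge3$. Put $q=m(m-2)$.

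**Step 1: a $q$-dimensional analogue of (2).** The hermitian $m\times m$ matrices $M$ with $Me=0$ form a real space of dimension $(m-1)^2=q+1$. Their off-diagonal entries determine them, so $|M|^2=\sum_{i\ne j}|M_{ij}|^2$ defines a Euclidean norm on this space.

Let $\Sigma$ be a small open cap around $M_0=m1-ee^T$ in the sphere $|M|=|M_0|$. We identify it with a ball in $\mathbb R^q$ by orthogonal projection. Every $M\in\overline\Sigma$ is positive semi-definite, has kernel $\mathbb Ce$, and has no zero entry.

For $M\in\Sigma$ and small $\eta>0$, define hermitian matrices $a^{M,\eta}$ and $b^{M,\eta}$ with unit diagonal and off-diagonal entries
$$a^{M,\eta}_{ij}=c\,\big(1-\eta\overline{M_{ij}}\big),\qquad b^{M,\eta}_{ij}=a^{M,\eta}_{ij}\,\frac{\sqrt{(M_{ii}-\eta^2)(M_{jj}-\eta^2)}}{M_{ij}}.$$
Here $c>0$ is a constant so small that all these matrices are positive definite. Lemma 2.2 turns $a^{M,\eta}\oplus(-1_m)$ and $b^{M,\eta}\oplus(-1_m)$ into states $\rho_{M,\eta}$ and $\sigma_{M,\eta}$, which depend semialgebraically on $(M,\eta)$.

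By Lemma 4.5 and a diagonal congruence, $\rho_{U,\eta}\prec_D\sigma_{M,\eta}$ holds if and only if $W\ge0$, where $W_{ii}=M_{ii}-\eta^2$ and, for $i\neq j$,
$$W_{ij}=M_{ij}\frac{1-\eta\overline{U_{ij}}}{1-\eta\overline{M_{ij}}}=M_{ij}+\eta M_{ij}\overline{(M_{ij}-U_{ij})}+O(\eta^2).$$
For $U=M$ we get $W=M-\eta^21$, so
$$\rho_{M,\eta}\not\prec_D\sigma_{M,\eta}.\tag{5}$$
In general, first-order perturbation of the simple eigenvalue $0$ of $M$ gives, uniformly in $U,M\in\Sigma$,
$$\lambda_{\min}(W)=\frac\eta m\sum_{i\ne j}M_{ij}\overline{(M_{ij}-U_{ij})}+O(\eta^2)=\frac{\eta}{2m}|M-U|^2+O(\eta^2).$$
The last equality uses $|M|=|U|$. Hence there is a constant $L$ such that
$$|M-U|^2\ge L\eta\ \Longrightarrow\ \rho_{U,\eta}\prec_D\sigma_{M,\eta}.\tag{6}$$

**Step 2: too few parameters force a collision.** Suppose a tame complete family has $\dim\Theta\le q-1$. By cell decomposition $\Theta$ injects definably into $\mathbb R^{q-1}$, so we may assume $\Theta\subseteq\mathbb R^{q-1}$. By (5), completeness and definable choice [21, Ch. 6], there is a definable map $\theta(M,\eta)$ with
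$$f_{\theta(M,\eta)}(\rho_{M,\eta})>f_{\theta(M,\eta)}(\sigma_{M,\eta}).$$

This map is continuous outside a definable set $\mathcal N\subseteq\Sigma\times(0,\infty)$ of dimension at most $q$. The frontier $\overline{\mathcal N}\setminus\mathcal N$ has dimension less than $q$ [21, Chs. 3, 4], so it cannot contain $\Sigma\times\{0\}$. Therefore $\theta$ is continuous on $\Sigma'\times(0,\eta_0)$ for some open ball $\Sigma'\subseteq\Sigma$ and some $\eta_0>0$.

Fix a $(q-1)$-sphere in $\Sigma'$. Choose $\eta<\eta_0$ so small that its antipodal pairs satisfy $|M-U|^2\ge L\eta$. The Borsuk–Ulam theorem gives an antipodal pair $M,U$ with $\theta(M,\eta)=\theta(U,\eta)$. By (6), both $\rho_{U,\eta}\prec_D\sigma_{M,\eta}$ and $\rho_{M,\eta}\prec_D\sigma_{U,\eta}$ hold. This contradicts Lemma 2.3. ∎

**Remark 2.** For simple spectrum and $n\ge6$, no finite union of tame one- or two-parameter families of monotones is complete. No fixed number of parameters works in all dimensions.

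## 5. Conclusion and Outlook

A finite list of monotones describes $\prec_D$ only for qubits and for classical majorization. For generic $D$, any tame complete list needs a number of parameters proportional to the dimension of the state space. These statements concern inequalities of the form $f(A)\le f(B)$. Since $\prec_D$ is semialgebraic, quantifier elimination always gives some Boolean combination of polynomial inequalities in $A$, $B$ and $D$ jointly.

Low rank restores much of the qubit picture. For an initial state of rank $r$, Theorem 3.2 needs only $O(nr)$ parameters, since $S$ may be taken diagonal. For two pure states a single polynomial decides.

Two questions remain open here. One is the exact value of $p(D)$: for non-scalar qutrit $D$ we only know $1\le p(D)\le8$. The other is the analogue of Corollary 3.4 for $n\ge4$, notably when $D$ has an eigenvalue of multiplicity $n-1$.

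## Appendix

### A. Proof of Lemma 4.2

**Step 1: choice of $B$.** We look for a hermitian $B$ and a non-degenerate compact interval $I$ with two properties.

- For $s\in I$, the matrix $B-sD$ has one positive and two negative eigenvalues.
- The unit eigenvectors $\psi_s$ of the positive eigenvalue $\lambda(s)$ span $\mathbb C^3$ as $s$ ranges over $I$.

Both properties persist under small changes of $B$, and the first excludes $B\in\mathbb RD$. So one example for each $D$ suffices.

If $d_1<d_2<d_3$, take $B=ee^T$ and $I\subset(0,\operatorname{tr}D^{-1})$. Then $\psi_s$ is proportional to $(\mu+D)^{-1}e$, where $\mu=\lambda(s)/s$ satisfies $\sum_j(\mu+d_j)^{-1}=s$. Three values of $s$ give three values of $\mu$, and hence an invertible Cauchy matrix.

If $D=\operatorname{diag}(d,d',d')$ with $d\ne d'$, take
$$B=\begin{pmatrix}0&1&1\\1&-1&0\\1&0&-2\end{pmatrix}$$
and a small interval $I$ around $0$. The lower block of $B$ is negative definite with positive Schur complement, so the signature is as required. The vector $\psi_s$ is proportional to $(1,(\mu+1)^{-1},(\mu+2)^{-1})^T$, where $\mu=\lambda(s)+sd'$ satisfies
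$$(\mu+1)^{-1}+(\mu+2)^{-1}-\mu=s(d-d').$$
Again distinct $s$ give distinct $\mu$, and these vectors span.

Fix any $B$ with the two properties. The projection $P_s=\psi_s\psi_s^*$ is real analytic in a neighbourhood of $I$. If $A\prec_DB$, then
$$\operatorname{tr}(P_s(A-sD))\le\operatorname{tr}(A-sD)_+\le\operatorname{tr}(B-sD)_+=\operatorname{tr}(P_s(B-sD)).$$
So $\operatorname{tr}(P_sv)\le0$ on $\mathcal C_B$, and $\mathcal F_s=\{v\in\mathcal C_B:\operatorname{tr}(P_sv)=0\}$ is a face of $\mathcal C_B$.

**Step 2: generators.** For all but finitely many $t\in I$ we construct $J\ne0$ with $J\psi_t=J^*\psi_t=0$, and a hermitian $H$, such that
$$\mathcal L(X)=JXJ^*-\tfrac12(J^*JX+XJ^*J)-i[H,X]$$
satisfies $\mathcal L(D)=0$.

If $D$ has a double eigenvalue, choose a unit vector $u\perp\psi_t$ in that eigenspace and put $J=uu^*$, $H=0$.

Let $d_1<d_2<d_3$. By analyticity and the spanning property, all entries of $\psi_t$ are non-zero except for finitely many $t$. Put $(l_1,l_2,l_3)=(1,1,\sqrt{d_2/d_3})$. This triple satisfies the triangle inequalities, and so does $(l_j\sqrt{d_j})_j=(\sqrt{d_1},\sqrt{d_2},\sqrt{d_2})$. We can therefore choose phases to obtain vectors $u,w\perp\psi_t$ with
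$$|w_j|=l_j/|(\psi_t)_j|,\qquad|u_j|=\sqrt{d_j}\,|w_j|.$$
Put $J=uw^*$. Since $\langle w,Dw\rangle=\|u\|^2$, the $j$-th diagonal entry of $JDJ^*-\frac12(J^*JD+DJ^*J)$ equals $\|u\|^2(|u_j|^2-d_j|w_j|^2)=0$. As $D$ has simple spectrum, a hermitian matrix with zero diagonal equals $i[H,D]$ for some hermitian $H$. This gives $\mathcal L(D)=0$.

**Step 3: infinitely many faces.** The maps $e^{\tau\mathcal L}$, $\tau\ge0$, are channels [23] and fix $D$. Hence $v_t=\mathcal L(B)\in\mathcal C_B$. Write $M=B-sD$. Using $\mathcal L(B)=\mathcal L(M)$ and $P_sM=MP_s=M_+$, we obtain
$$\operatorname{tr}(P_sv_t)=-\operatorname{tr}\big((1-P_s)JM_+J^*\big)-\operatorname{tr}\big(P_sJM_-J^*\big).$$
Since $M$ is invertible, this vanishes exactly when $J$ commutes with $P_s$. In particular $v_t\in\mathcal F_t$.

It does not vanish for all $s\in I$. Otherwise every $\psi_s$ would be an eigenvector of $J$. Its eigenvalue $\operatorname{tr}(JP_s)$ is continuous in $s$, takes finitely many values, and is zero at $s=t$. So $J$ would annihilate all $\psi_s$, forcing $J=0$.

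By analyticity, $v_t$ therefore lies in $\mathcal F_s$ for only finitely many $s\in I$. Thus, for all but finitely many $t$, the face $\mathcal F_t$ coincides with only finitely many $\mathcal F_s$. It follows that $\mathcal C_B$ has infinitely many faces and is not polyhedral. ∎

### B. Examples

**Example B.1.** Like Matsumoto's example [4], this one starts from a commuting pair, but it keeps an arbitrary non-scalar $D$ fixed. Let $d_1\le d_2\le d_3$ with $d_1<d_3$. Choose $s$ with $\max\{d_1,d_3-d_2\}<s<d_3$, and put
$$\phi=\cos\vartheta\,e_1+\sin\vartheta\,e_3,\qquad\chi=-\sin\vartheta\,e_1+\cos\vartheta\,e_3,$$
with $\vartheta\ne0$ so small that $s\langle\chi,D^{-1}\chi\rangle\le1$. Then $\tau=s\chi\chi^*+(d_3-s)e_2e_2^*$ satisfies $0\le\tau\le D$. Also $d_1\phi\phi^*\le D$. Define
$$A=d_1\phi\phi^*-\tau,\qquad B=\operatorname{diag}(d_1,0,-d_3).$$

These matrices have equal trace and both lie between $-D$ and $D$. So (1) is an equality for $|t|\ge1$. It is also an equality at $t=0$. The right side of (1) is affine on $[-1,0]$ and on $[0,1]$, and the left side is convex. Hence (1) holds for all $t$.

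If a PTP map $T$ fixed $D$ and sent $B$ to $A$, Lemma 2.1 would give
$$d_1\phi\phi^*+\tau=T(B_++B_-)\le T(D)=D.$$
But the $(1,1)$ entry on the left is $d_1\cos^2\vartheta+s\sin^2\vartheta>d_1$. Thus $A\not\prec_D^+B$.

**Example B.2.** The transposition example of [3] extends to every diagonal $3\times3$ matrix $D>0$ with simple spectrum. Let $\zeta=e^{2\pi i/3}$, $\psi=e/\sqrt3$, $\chi=(1,\zeta,\zeta^2)^T/\sqrt3$ and $B=\psi\psi^*-\chi\chi^*$. Then $B^T\prec_D^+B$ and $B^T\ne B$.

Suppose $T\in Q_D(3)$ maps $B$ to $B^T$. By Lemma 2.1 it fixes $\psi\psi^*$. After a unitary mixing of its Kraus operators, one of them, $K$, satisfies $K\psi=\psi$. We have $K^*K\le1$ and $KDK^*\le D$.

If $Kv=v$, then $K^*v=v$ because $K$ is a contraction. So $\langle v,(D-KDK^*)v\rangle=0$, which gives $Dv=KDK^*v=KDv$. Thus the fixed space of $K$ is invariant under $D$. It contains the cyclic vector $\psi$, so $K=1$ and $T=\operatorname{id}$, a contradiction. Hence $B^T\not\prec_DB$.
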